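\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=1.25in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\tr}{Tr}
\allowdisplaybreaks[3]

\title[Exact rates in quantum spin glasses]{Exact rates and an Edgeworth
expansion\\ in quantum spin glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Buzinski and Meckes proved that the empirical spectral measure of a
nearest-neighbor quantum spin glass on $n$ sites is almost surely within
$O(n^{-1/6})$ of the Gaussian law. Berry--Esseen theorems for quantum lattice
systems reach the exponent $1/2$, and cannot do better in general. We show that
for the spin glass, the spectral distribution function of a single sample has an
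explicit Edgeworth expansion with uniform error of order $n^{-3/2}$. This yields
the exact asymptotics of the distance to the Gaussian law in mean, in
distribution and almost surely. It also shows that the density of states and the
spherical model converge at the exact rate $1/n$. The main step is a bound on the
spectral form factor up to times proportional to the length of the chain.
\end{abstract}

\maketitle

\section{Introduction and statements of results}

In \cite{KLW}, Keating, Linden and Wells introduced the following random
Hamiltonian for a ring of $n$ qubits. Let $\sigma^{(1)},\sigma^{(2)},\sigma^{(3)}$
be the Pauli matrices, and let $\sigma_j^{(a)}$ act as $\sigma^{(a)}$ on the
$j$th factor of $(\mathbb{C}^2)^{\otimes n}$, with $j$ read modulo $n$. Put
$N:=9n$, let $Z=(Z_{a,b,j})$ be a standard Gaussian vector in $\R^N$, and set
\[
H_n:=\frac1{\sqrt N}\sum_{j=1}^n h_j,\qquad
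h_j:=\sum_{a,b=1}^3Z_{a,b,j}\,\sigma_j^{(a)}\sigma_{j+1}^{(b)}.
\]
The empirical spectral measure $\mu_n$ gives mass $2^{-n}$ to each eigenvalue of
$H_n$, and $\mu_n^{DOS}:=\E\mu_n$ is the density of states. It is shown in
\cite{KLW} that $\mu_n^{DOS}$ tends weakly to the standard Gaussian law $\gamma$;
see \cite{KLW2} for deterministic couplings and \cite{ES} for other geometries.
Buzinski and Meckes \cite{BM} proved that, in the bounded-Lipschitz distance,
\[
\E d_{BL}(\mu_n,\gamma)\le Cn^{-1/6}\qquad\text{and}\qquad
d_{BL}(\mu_n^{DOS},\gamma)\le Cn^{-1/4},
\]
together with a Gaussian tail bound and the almost sure rate $n^{-1/6}$. For
couplings drawn from the unit sphere they obtained almost sure convergence to
$\gamma$ without a rate.

The strongest later estimate that we know of is the quantum Berry--Esseen theorem
of Cramer, Brand\~ao, Gu\c{t}\u{a}, Alhambra and Scandi \cite[Theorem 1]{CBGAS},
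whose proof uses the cluster expansion of \cite{WA}; an earlier version appears
in \cite{BC}. For a finite-range Hamiltonian with bounded terms and variance of
order $n$ in a product state, it places the standardized energy distribution
within $O(n^{-1/2})$ of $\gamma$ in the Kolmogorov distance $d_{Kol}$. Applied to
the maximally mixed state, conditionally on $Z$, that argument gives the rate
$n^{-1/2}$ for $\mu_n$ up to logarithmic factors. No theorem of such generality
can resolve the spectrum more finely. Indeed,
$\sum_j\sigma_j^{(3)}\sigma_{j+1}^{(3)}$ has integer eigenvalues and variance
$n$, so its spectral measure has an atom of mass at least $cn^{-1/2}$.

Our aim is to show that for the spin glass one can go a full power of $n$ below
this scale. We begin with a consequence, which is the exact form of the main
theorem of \cite{BM}. Let $\varphi$ and $\Phi$ be the density and the
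distribution function of $\gamma$, and let $\zeta$ be a random variable with law
$\gamma$. Throughout, $d$ is any one of $d_{BL}$, $d_{Kol}$ and the Kantorovich
distance $W_1$, and $a_d$ is the corresponding constant among
\begin{equation}\label{E:constants}
a_{BL}:=\max_{0\le u<v}\frac{4(\varphi(u)-\varphi(v))}{2+v-u},\qquad
a_{Kol}:=\frac1{\sqrt{2\pi e}},\qquad a_{W_1}:=\sqrt{\frac2\pi}.
\end{equation}

\begin{thm}\label{T:rates}
The distance from $\mu_n$ to $\gamma$ satisfies the following.
\begin{enumerate}[label=(\alph*)]
\item $\displaystyle \E d(\mu_n,\gamma)=\frac{a_d}{3\sqrt{\pi n}}
+O\Big(\frac1n\Big)$.
\item $\sqrt{18n}\,d(\mu_n,\gamma)$ converges in distribution to $a_d|\zeta|$.
For $d=d_{BL}$ or $d=W_1$, and all $t>0$,
\[
\P\left[d(\mu_n,\gamma)\ge\frac{a_d}{3\sqrt{\pi n}}+\frac Cn+t\right]
\le e^{-9nt^2/2}.
\]
\item For any joint distribution of the matrices $H_n$, almost surely
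\[
\limsup_{n\to\infty}\sqrt{\frac n{\log n}}\;d(\mu_n,\gamma)\le\frac{a_d}3.
\]
Equality holds almost surely if the $H_n$ are independent.
\end{enumerate}
\end{thm}

The leading term comes entirely from the random variance $s_n^2:=|Z|^2/N$ of
$\mu_n$. Our main result describes what lies beneath it. Let $\nu_n$ be the
spectral measure of $H_n/s_n$, and let $k_r$ be its $r$th cumulant. Write $Z_j$
for the $3\times3$ matrix $(Z_{a,b,j})_{a,b}$, and define
\begin{gather*}
\Delta_n:=s_n^2-1,\qquad D_n:=\frac1{\sqrt n}\sum_{j=1}^n\det Z_j,\\
\varphi_1(x):=x\varphi(x),\qquad \varphi_2(x):=(x^2-1)\varphi(x),\qquad
\varphi_3(x):=(x^3-3x)\varphi(x).
\end{gather*}
We write $F_\mu$ for the distribution function of $\mu$, and measure errors in
the norm $\|u\|_*:=\sup_x|u(x)|+\int_\R|u(x)|\,dx$.

\begin{thm}\label{T:expansion}
Let $A>0$ and $1\le p<\infty$.
\begin{enumerate}[label=(\alph*)]
\item With probability at least $1-C_An^{-A}$,
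\[
\left\|F_{\nu_n}-\Phi+\frac{k_3}{6}\varphi_2+\frac{k_4}{24}\varphi_3\right\|_*
\le\frac{C_A}{n^{3/2}}.
\]
\item One has
\[
F_{\nu_n}=\Phi+\frac1n\left(\frac{D_n}{27}\varphi_2+\frac{19}{108}\varphi_3
\right)+R_n,\qquad \big(\E\|R_n\|_*^p\big)^{1/p}\le\frac{C_p}{n^{3/2}}.
\]
This order is exact: $\E\sup_x|R_n(x)|\ge cn^{-3/2}$ for large $n$.
\item One has
\[
F_{\mu_n}=\Phi-\frac{\Delta_n}2\varphi_1+\frac{D_n}{27n}\varphi_2
+\left(\frac{19}{108n}-\frac{\Delta_n^2}8\right)\varphi_3+R_n',
\]
with $(\E\|R_n'\|_*^p)^{1/p}\le C_pn^{-3/2}$. Moreover,
\[
\left\|F_{\mu_n^{DOS}}-\Phi-\frac4{27n}\varphi_3\right\|_*\le\frac C{n^{3/2}}.
\]
\end{enumerate}
\end{thm}

In particular, $n\,d(\mu_n^{DOS},\gamma)$ has a finite positive limit in each of
the three distances. To our knowledge, no approximation of $F_{\nu_n}$ with
uniform error $o(n^{-1/2})$ was previously known.

A dominant fluctuation of the overall scale is familiar from the
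Sachdev--Ye--Kitaev model; see \cite{FTW,JV}, and see \cite{BCi} for a local law
in that mean-field setting. The form of the correction terms is also the
classical one. The difficulty lies in justifying the expansion for test functions
that are not smooth. For sums of independent variables this is done with
Cram\'er's condition \cite[Chapter XVI]{Fel}, which makes the characteristic
function small at high frequencies. Here the characteristic function is the
normalized trace of $\exp(it\sum_jh_j)$. It is not a product, and the cluster
expansion controls it only for small $|t|$. We show that it is smaller than any
prescribed negative power of $n$ up to times $|t|$ proportional to $n$.

The paper proceeds as follows. Section \ref{S:short} treats short times by
standard cumulant estimates. Section \ref{S:long} contains the new estimate for
long times. The two are combined in Section \ref{S:proofs} to prove Theorems
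\ref{T:expansion} and \ref{T:rates}. Section \ref{S:sphere} gives the exact rate
for the spherical model, and Section \ref{S:remarks} records a local law and the
limits of the method.

\subsection*{Notation and Conventions}
Each of our distances has the form $d(\mu,\nu)=\|F_\mu-F_\nu\|_d$, where
$\|u\|_d$ is $\sup|u|$ for $d_{Kol}$, is $\int|u|$ for $W_1$, and is
\[
\sup\left\{\Big|\int f'(x)u(x)\,dx\Big|:\ \|f\|_\infty+|f|_L\le1\right\}
\]
for $d_{BL}$. Here $|f|_L$ is the Lipschitz constant, so the normalization agrees
with \cite{BM}. In all three cases $\|u\|_d\le\|u\|_*$.

We assume $n\ge7$. Bond $j$ joins the sites $j$ and $j+1$, and an \emph{arc} is a
set of consecutive sites. For a set $B$ of bonds, $K_B:=\sum_{j\in B}h_j$, and
$K:=\sqrt NH_n$ is the sum over all bonds. The normalized trace is
$\tau:=2^{-n}\tr$. It is multiplicative on matrices supported on disjoint sets of
sites. We put $\|X\|_\tau^2:=\tau(X^*X)$ and write $\|X\|_{op}$ for the operator
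norm. Note that $\|h_j\|_{op}\le\sum_{a,b}|Z_{a,b,j}|$. Finally,
\[
\chi(t):=\tau(e^{itK}),\qquad\text{so that}\qquad
\widehat\nu_n(\xi):=\int e^{i\xi x}\,d\nu_n(x)=\chi(\xi/|Z|).
\]
The norms $\|\cdot\|_{L^p}$ refer to $\P$. Positive constants $C,c$ may vary from
line to line and depend only on their subscripts.

\section{The characteristic function at short times}\label{S:short}

Let $\kappa_r$ be the $r$th cumulant of the spectral measure of $K$. Thus
$\kappa_1=0$, $\kappa_2=|Z|^2$ and $k_r=\kappa_r/|Z|^r$. Let
$M:=\max_j\|h_j\|_{op}$, and let $\cE_n$ be the event on which
\[
M\le\log n,\qquad |s_n-1|\le\tfrac12,\qquad
\max\{|\kappa_3|,\,|\kappa_4+38N|,\,|\kappa_5|\}\le n^{3/5}.
\]
The Edgeworth approximant and its Fourier--Stieltjes transform are
\[
G_n:=\Phi-\frac{k_3}6\varphi_2-\frac{k_4}{24}\varphi_3,\qquad
g_n(\xi):=e^{-\xi^2/2}\left(1+\frac{k_3}6(i\xi)^3+\frac{k_4}{24}\xi^4\right).
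\]
This section is devoted to the following estimate.

\begin{prop}\label{T:short}
For every $A>0$, $\P[\cE_n^c]\le C_An^{-A}$. For large $n$, on $\cE_n$ one has
$|k_3|+|k_4|\le Cn^{-9/10}$, $\int e^{|x|}d\nu_n(x)\le C$, and
\[
|\widehat\nu_n(\xi)-g_n(\xi)|\le Cn^{-9/5}\big(|\xi|^5+|\xi|^{12}\big)
e^{-\xi^2/2}\qquad\text{for }|\xi|\le5n^{1/10}.
\]
\end{prop}

We first examine the cumulants of low order.

\begin{lemma}\label{T:low}
One has $\kappa_3=-6\sqrt n\,D_n$, $\E\kappa_3=\E\kappa_5=0$ and
$\E\kappa_4=-38N$. For $2\le r\le5$ and $1\le p<\infty$,
\[
\|\kappa_r-\E\kappa_r\|_{L^p}\le C_p\sqrt n.
\]
In particular, $\|\Delta_n\|_{L^p}\le C_pn^{-1/2}$ and $\|D_n\|_{L^p}\le C_p$.
\end{lemma}

\begin{proof}
If $i,j,l$ are not all equal, then some site is touched by exactly one factor of
$h_ih_jh_l$, and the trace vanishes. The normalized trace of
$\sigma^{(a)}\sigma^{(b)}\sigma^{(c)}$ is $i\varepsilon_{abc}$, where
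$\varepsilon$ is the alternating symbol. Hence $\tau(h_j^3)=-6\det Z_j$, which
gives the formula for $\kappa_3=\tau(K^3)$. The odd cumulants are odd functions
of $Z$, so they have mean zero.

Write $K=\sum_\alpha Z_\alpha P_\alpha$, where the $P_\alpha$ are the $N$
matrices $\sigma_j^{(a)}\sigma_{j+1}^{(b)}$. Each of them anticommutes with $4$
others on its own bond and with $6$ on each adjacent bond, and commutes with the
rest. By Wick's formula,
\[
\E\tau(K^4)=2N^2+\sum_{\alpha,\beta}\tau(P_\alpha P_\beta P_\alpha P_\beta)
=3N^2-32N.
\]
Since $\kappa_4=\tau(K^4)-3|Z|^4$ and $\E|Z|^4=N^2+2N$, we get $\E\kappa_4=-38N$.

The cumulant $\kappa_r$ is a polynomial of degree $r$ in $Z$. Group its monomials
according to the set $\Gamma$ of bonds that they involve. The group belonging to
$\Gamma$ is unchanged if $K$ is replaced by $K_\Gamma$. If $\Gamma$ splits into
two nonempty parts with no common site, then $\log\tau(e^{zK_\Gamma})$ is the sum
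of the corresponding functions for the two parts, and the group vanishes.
Therefore
\[
\kappa_r=\sum_{j=1}^n\pi_r(Z_j,\dots,Z_{j+r-1})
\]
for a polynomial $\pi_r$ that does not depend on $n$. Each summand is independent
of all but at most $2r-1$ of the summands, so
$\operatorname{Var}\kappa_r\le Cn$. The $L^p$ bounds follow because all $L^p$
norms, $p<\infty$, are equivalent on Gaussian polynomials of bounded degree, with
constants independent of the dimension \cite[Chapter 5]{Jan}.
\end{proof}

For the higher cumulants we use a known type of high-temperature bound; compare
\cite{WA}. On the ring, Dobrushin's induction for polymer models (see \cite{SS})
gives a short proof.

\begin{lemma}\label{T:high}
On the disc $|z|\le1/(13M)$, the function $\tau(e^{zK})$ has an analytic
logarithm that vanishes at $0$ and has modulus at most $n$. Consequently,
$|\kappa_r|\le r!\,n(13M)^r$ for all $r$.
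\end{lemma}

\begin{proof}
Fix $z$ in the disc and put $\Xi(B):=\tau(e^{zK_B})$. Expanding the exponential
gives $\Xi(B)=\sum_{\Gamma\subseteq B}w(\Gamma)$, where $w(\Gamma)$ collects the
words in the $h_j$ that use exactly the bonds of $\Gamma$. Thus
\[
|w(\Gamma)|\le(e^{|z|M}-1)^{|\Gamma|}\le12^{-|\Gamma|}.
\]
The function $\Xi$ is multiplicative on sets of bonds with no common site, and by
M\"obius inversion so is $w$. Sorting by the connected component of a bond
$j\in B$, we obtain
\[
\Xi(B)-\Xi(B\setminus\{j\})
=\sum_{\substack{j\in\Gamma\subseteq B\\ \Gamma\text{ connected}}}
w(\Gamma)\,\Xi(B\setminus\Gamma^+),
\]
where $\Gamma^+$ consists of $\Gamma$ and its at most two neighboring bonds.

We claim that $\Xi(B)\neq0$ and $|\Xi(B)/\Xi(B\setminus\{j\})-1|\le1/2$ for all
$j\in B$. We have $\Xi(\emptyset)=1$. If the claim holds for the proper subsets
of $B$, then
$|\Xi(B\setminus\Gamma^+)|\le2^{|\Gamma|+1}|\Xi(B\setminus\{j\})|$. At most $l$
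connected sets of $l$ bonds contain $j$, so
\[
\left|\frac{\Xi(B)}{\Xi(B\setminus\{j\})}-1\right|
\le\sum_{l\ge1}l\,2^{l+1}12^{-l}=\frac{12}{25}.
\]
This proves the claim. Now $\tau(e^{zK})$ is a product of $n$ such ratios, and
the principal logarithm of each has modulus at most $\log2$. Cauchy's estimate
gives the bound on $\kappa_r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{T:short}]
A union bound gives $\P[M>\log n]\le18ne^{-(\log n)^2/162}$. The other conditions
in $\cE_n$ are handled by Lemma \ref{T:low} and Markov's inequality with large
$p$.

On $\cE_n$ we have $\frac32\sqrt n\le|Z|\le\frac92\sqrt n$, and therefore
\[
|k_3|\le Cn^{-9/10},\quad|k_4|\le Cn^{-1},\quad|k_5|\le Cn^{-19/10},\quad
\frac{|k_r|}{r!}\le n\left(\frac{9\log n}{\sqrt n}\right)^r.
\]
Let $n$ be large and let $z\in\mathbb{C}$ with $|z|\le5n^{1/10}$. By Lemma
\ref{T:high}, $\int e^{zx}d\nu_n(x)=e^{z^2/2+v(z)}$ with
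$v(z)=\sum_{r\ge3}k_rz^r/r!$. Summing the geometric series over $r\ge6$ gives
\[
\left|v(z)-\frac{k_3}6z^3-\frac{k_4}{24}z^4\right|\le Cn^{-19/10}(|z|^5+|z|^6),
\qquad|v(z)|\le Cn^{-9/10}(|z|^3+|z|^6)\le1.
\]
Taking $z=\pm1$ bounds the exponential moment. Taking $z=i\xi$ and using
$|e^v-1-v|\le|v|^2$ for $|v|\le1$ gives the last assertion.
\end{proof}

\section{The characteristic function at long times}\label{S:long}

The quantity $\E|\chi(t)|^2$ is known as the spectral form factor. The next
theorem is our substitute for Cram\'er's condition.

\begin{thm}\label{T:sff}
For every $A>0$ there are $\theta_A>0$ and $C_A$ such that
\[
\E|\chi(t)|^2\le C_An^{-A}\qquad\text{for }n^{-2/5}\le|t|\le\theta_An.
\]
\end{thm}

The plan is to dominate $|\chi(t)|^2$ by an average of autocorrelation functions.
By the finite speed of propagation, this average nearly factorizes over distant
arcs. Each factor has mean less than $1$, because the random length of the vector
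of couplings in an arc acts as a random change of time. The extraction of
independent factors from well-separated sites is reminiscent of the local limit
theorem for classical Gibbs fields \cite{DT}.

For a set $S$ of sites, let $\cP_S$ consist of the $4^{|S|}$ tensor products of
$I_2,\sigma^{(1)},\sigma^{(2)},\sigma^{(3)}$ supported on $S$. The map
\[
\Pi_S(X):=4^{-|S|}\sum_{P\in\cP_S}PXP
\]
is the orthogonal projection, for $\|\cdot\|_\tau$, onto the matrices that act as
the identity on $S$. For a set $B$ of bonds, write
$\alpha_t^B(X):=e^{itK_B}Xe^{-itK_B}$, and define
\begin{equation}\label{E:q}
q(S,B;t):=\big\|\Pi_S(e^{itK_B})\big\|_\tau^2
=4^{-|S|}\sum_{P\in\cP_S}\tau\big(P\alpha_t^B(P)\big).
\end{equation}
The second equality is the identity $\|\Pi_SU\|_\tau^2=\tau(U^*\Pi_SU)$. Up to
normalization, $q$ is the partial spectral form factor of \cite{JEV}; for the
whole system, the formula as an average over Pauli matrices is in \cite{CHLY}.
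The first expression in \eqref{E:q} shows that $0\le q\le1$, that $q$ can only
decrease when $S$ is enlarged, and that $q=|\chi(t)|^2$ when $S$ and $B$ contain
all sites and all bonds.

If $S$ is an arc of $k$ sites and $k+2\ell<n$, let $S^\ell$ be the arc obtained
by adding $\ell$ sites at each end, and let $B(S^\ell)$ be the set of the
$k+2\ell-1$ bonds inside it. Set
\[
Q_{k,\ell}(t):=\E\,q(S,B(S^\ell);t)\in[0,1].
\]
This function depends neither on the position of $S$ nor on $n$.

\begin{lemma}\label{T:decouple}
Let $\ell\ge\max\{1,300|t|\}$ be an integer with $k+2\ell<n$. Suppose that $S$
contains arcs $S_1,\dots,S_m$ of $k$ sites each, that the arcs $S_i^\ell$ are
disjoint, and that $B$ contains every $B(S_i^\ell)$. Then
\[
\E\,q(S,B;t)\le Q_{k,\ell}(t)^m+2me^{-\ell}.
\]
\end{lemma}

\begin{proof}
Since $q$ is even in $t$, assume $t\ge0$. We first prove an averaged form of the
Lieb--Robinson bound \cite{LR}: for $P\in\cP_{S_i}$,
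\begin{equation}\label{E:LR}
\E\big\|\alpha_t^B(P)-\alpha_t^{B(S_i^\ell)}(P)\big\|_{op}\le2e^{-\ell}.
\end{equation}
For $0\le r\le\ell$, put $P_r(t):=\alpha_t^{B(S_i^r)}(P)$, which is supported on
$S_i^r$, and put $\delta_r(t):=\|\alpha_t^B(P)-P_r(t)\|_{op}$. Let $b_r$ be the
sum of the $h_j$ over the at most two bonds of $B$ with exactly one end in
$S_i^r$. The Hamiltonian $K':=K_B-b_r$ does not couple $S_i^r$ to its complement,
so $P_r(t)=e^{itK'}Pe^{-itK'}$. Differentiating
$e^{i(t-u)K'}\alpha_u^B(P)e^{-i(t-u)K'}$ in $u$ gives
\[
\delta_r(t)\le\int_0^t\big\|[b_r,\alpha_u^B(P)]\big\|_{op}\,du
\le2\|b_r\|_{op}\int_0^t\delta_{r-1}(u)\,du\qquad(r\ge1),
\]
where the last step uses that $b_r$ commutes with $P_{r-1}(u)$. Starting from
$\delta_0\le2$, we obtain
\[
\delta_\ell(t)\le2\,\frac{(2t)^\ell}{\ell!}\prod_{r=1}^\ell\|b_r\|_{op}.
\]
The $b_r$ involve disjoint sets of bonds, so they are independent, and
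$\E\|b_r\|_{op}\le18$. Hence $\E\delta_\ell(t)\le2(36et/\ell)^\ell$. This proves
\eqref{E:LR}, because $36e^2<300$.

By monotonicity we may assume that $S=\bigcup_iS_i$. Each $P\in\cP_S$ is then
uniquely a product $P^{(1)}\cdots P^{(m)}$ with $P^{(i)}\in\cP_{S_i}$, and
$\alpha_t^B(P)=\prod_i\alpha_t^B(P^{(i)})$. In \eqref{E:q}, replace these factors
one at a time by $\alpha_t^{B(S_i^\ell)}(P^{(i)})$. All the factors are unitary,
so by \eqref{E:LR} the expected error is at most $2me^{-\ell}$. After the
replacement the trace factorizes over the disjoint arcs $S_i^\ell$, and the
average over $P$ becomes $\prod_iq(S_i,B(S_i^\ell);t)$. These $m$ random
variables are independent, and each has mean $Q_{k,\ell}(t)$.
\end{proof}

To estimate $Q_{k,\ell}$ we need an elementary property of the length of a
Gaussian vector, uniformly in the dimension.

\begin{lemma}\label{T:radius}
If $Y$ is a standard Gaussian vector in $\R^{N'}$ with $N'\ge2$, then for
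$u\ne0$,
\[
\big|\E e^{iu|Y|}\big|\le\frac3{|u|}\qquad\text{and}\qquad
\big|\E e^{iu|Y|}\big|\le1-c\min\{u^2,1\}.
\]
\end{lemma}

\begin{proof}
The density $f$ of $|Y|$ is proportional to $r^{N'-1}e^{-r^2/2}$ on $(0,\infty)$,
and is unimodal with mode $r_0=\sqrt{N'-1}$. We have $(\log f)''\le-1$ on
$(0,\infty)$, and $(\log f)''\ge-2$ on $[r_0,\infty)$. Thus
\[
f(r)\le f(r_0)e^{-(r-r_0)^2/2}\quad(r>0),\qquad
f(r)\ge f(r_0)e^{-(r-r_0)^2}\quad(r\ge r_0).
\]
Integrating gives $1/\sqrt{2\pi}\le f(r_0)\le2/\sqrt\pi$. The total variation of
$f$ is $2f(r_0)<3$, so the first bound follows by integration by parts. Also
$f\ge c_0:=1/(e\sqrt{2\pi})$ on $[r_0,r_0+1]$, whence
\[
\big|\E e^{iu|Y|}\big|\le1-c_0+c_0\left|\frac{\sin(u/2)}{u/2}\right|.
\]
This implies the second bound.
\end{proof}

Fix an arc $S$ of $k$ sites, let $B=B(S^\ell)$, and let $Y\in\R^{N'}$ be the
vector of couplings on $B$, where $N'=9(k+2\ell-1)$. Let $(\psi_i)$ be an
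orthonormal eigenbasis of $K_B$, with eigenvalues $E_i$. By \eqref{E:q}, the
function $t\mapsto q(S,B;t)$ is the characteristic function of the probability
measure
\[
\rho_Y:=4^{-k}2^{-n}\sum_{P\in\cP_S}\sum_{i,j}
|\langle\psi_i,P\psi_j\rangle|^2\,\delta_{E_i-E_j}.
\]
Let $W$ be a random variable with law $\E\rho_Y$, so that
$Q_{k,\ell}(t)=\E e^{itW}$. Multiplying $Y$ by a positive number dilates $\rho_Y$
by that number, and $|Y|$ is independent of $Y/|Y|$. We may therefore take
\begin{equation}\label{E:scaling}
W=\frac{|Y|}{\sqrt{N'}}\,\Omega,\qquad\text{with $\Omega$ independent of $|Y|$},
\end{equation}
where $\Omega$ has law $\E\rho_{\sqrt{N'}\,Y/|Y|}$. We apply this first to a
single site.

\begin{lemma}\label{T:one-site}
For all $\ell\ge1$ and $t\in\R$, $Q_{1,\ell}(t)\le1-c\min\{t^2/\ell,1\}$.
\end{lemma}

\begin{proof}
Let $S=\{j\}$, so that $N'=18\ell$. From the definition of $\rho_Y$,
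\[
\E W^2=\frac14\sum_{a=1}^3\E\big\|[K_B,\sigma_j^{(a)}]\big\|_\tau^2,\qquad
\E W^4=\frac14\sum_{a=1}^3\E\big\|[K_B,[K_B,\sigma_j^{(a)}]]\big\|_\tau^2.
\]
Exactly $12$ terms of $K_B$ anticommute with $\sigma_j^{(a)}$, so $\E W^2=36$.
The double commutator involves at most four bonds, so $\E W^4\le C$. Since
$\E|Y|^2=N'$ and $\E|Y|^4\ge(N')^2$, it follows from \eqref{E:scaling} that
$\E\Omega^2=36$ and $\E\Omega^4\le C$. The Paley--Zygmund inequality now gives
$\P[|\Omega|\ge1]\ge c$. Condition on $\Omega$, and apply the second bound of
Lemma \ref{T:radius} with $u=t\Omega/\sqrt{18\ell}$.
\end{proof}

Combining many single sites gives a strong bound at intermediate times.

\begin{lemma}\label{T:intermediate}
Let $L\le n$. Suppose that $S$ contains $L$ consecutive sites and that $B$
contains the $L-1$ bonds linking them in order. Then
\[
\E\,q(S,B;t)\le Ce^{-cL^{1/20}}\qquad\text{for }L^{-2/5}\le|t|\le L^{4/5}.
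\]
\end{lemma}

\begin{proof}
We may assume that $L$ is large. Take $\ell=\lceil300|t|+L^{1/20}\rceil$. Then
\[
\ell\le CL^{4/5},\qquad \ell\le C|t|L^{9/20},\qquad 2\ell+1<L.
\]
The $L$ sites contain $m=\lfloor L/(2\ell+1)\rfloor\ge L/(6\ell)$ disjoint arcs
of $2\ell+1$ sites. Apply Lemma \ref{T:decouple} to their midpoints, with $k=1$,
and then Lemma \ref{T:one-site}:
\[
\E\,q(S,B;t)\le\exp\left(-cL\min\left\{\frac{t^2}{\ell^2},\frac1\ell\right\}
\right)+2Le^{-\ell}\le e^{-cL^{1/10}}+2Le^{-L^{1/20}}.\qedhere
\]
\end{proof}

When $|t|$ is proportional to $n$ there is room for only a bounded number of
arcs, and each must contribute a negative power of $n$. To achieve this we use
\eqref{E:scaling} a second time, to carry the bound just proved from $|t|\le1$ to
all large times.

\begin{lemma}\label{T:large-arc}
If $|t|\ge L^{3/4}$, then $Q_{L,L}(t)\le CL^{-1/4}$.
\end{lemma}

\begin{proof}
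Take $k=\ell=L$ in \eqref{E:scaling}, so that $N'\le27L$. Lemma
\ref{T:intermediate} applies to $Q_{L,L}(u)$ for $L^{-2/5}\le|u|\le1$, and
therefore
\[
\P[|W|\le1]\le2\,\E\,\frac{2(1-\cos W)}{W^2}
=2\int_{-1}^1(1-|u|)Q_{L,L}(u)\,du\le CL^{-2/5}.
\]
(The fraction is read as $1$ when $W=0$.) Since $\P[|Y|\le2\sqrt{N'}]\ge3/4$,
independence gives $\P[|\Omega|\le1/2]\le\frac43\P[|W|\le1]$. Conditioning on
$\Omega$ and using the first bound of Lemma \ref{T:radius}, we conclude that
\[
Q_{L,L}(t)\le\P\big[|\Omega|\le\tfrac12\big]+\frac{6\sqrt{N'}}{|t|}
\le CL^{-1/4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sff}]
Let $S$ and $B$ contain all sites and all bonds, so that $q(S,B;t)=|\chi(t)|^2$.
For $|t|\le n^{4/5}$, use Lemma \ref{T:intermediate} with $L=n$. For larger
$|t|$, put
\[
m=\lceil4A\rceil+1,\qquad L=\left\lfloor\frac n{3m}\right\rfloor,\qquad
\theta_A=\frac1{1800m}.
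\]
We may assume $n\ge3m$, so that $L\ge n/(6m)$. If $n^{4/5}\le|t|\le\theta_An$,
then $L^{3/4}\le|t|\le L/300$. The ring contains $m$ disjoint arcs of $3L<n$
sites. Apply Lemma \ref{T:decouple} to their middle thirds, with $k=\ell=L$, and
then Lemma \ref{T:large-arc}:
\[
\E|\chi(t)|^2\le(CL^{-1/4})^m+2me^{-L}\le C_An^{-A}.\qedhere
\]
\end{proof}

\section{The expansion and the distance to Gaussian}\label{S:proofs}

We return to distribution functions by means of Esseen's smoothing inequality.

\begin{prop}[See {\cite[Section XVI.3]{Fel}}]\label{T:Esseen}
Let $\nu$ be a probability measure with mean zero. Let $G$ be a differentiable
function of bounded variation with $G(-\infty)=0$ and $G(\infty)=1$, whose
Fourier--Stieltjes transform $g$ is continuously differentiable with $g'(0)=0$.
Then for every $T>0$,
\[
\sup_x|F_\nu(x)-G(x)|\le\frac1\pi\int_{-T}^T
\frac{|\widehat\nu(\xi)-g(\xi)|}{|\xi|}\,d\xi+\frac{24\sup|G'|}{\pi T}.
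\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{T:expansion}(a)]
We may assume that $n$ is large in terms of $A$. Let $\theta=\theta_{2A+6}$ be as
in Theorem \ref{T:sff}, and put
\[
I:=\int_{n^{-2/5}}^{\theta n}\frac{|\chi(t)|}t\,dt.
\]
Then $\E I\le C_An^{-A-3}\log n$. By Markov's inequality and Proposition
\ref{T:short}, the event $\cE_{n,A}:=\cE_n\cap\{I\le n^{-2}\}$ has probability at
least $1-C_An^{-A}$. We work on this event. Set
\[
T:=\theta n^{3/2},\qquad
J:=\int_{-T}^T\frac{|\widehat\nu_n(\xi)-g_n(\xi)|}{|\xi|}\,d\xi,\qquad
u:=F_{\nu_n}-G_n.
\]
By Proposition \ref{T:short}, the range $|\xi|\le5n^{1/10}$ contributes at most
$Cn^{-9/5}$ to $J$. On the remaining range, $|\xi|/|Z|$ lies in
$[n^{-2/5},\theta n]$. There $\widehat\nu_n$ contributes at most $2I$, and $g_n$
contributes at most $Ce^{-n^{1/5}}$. Hence $J\le Cn^{-9/5}$. Since
$\sup|G_n'|\le C$, Proposition \ref{T:Esseen} gives $\sup|u|\le C_An^{-3/2}$.

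To bound $\int|u|$, fix a probability density $\eta$ in the Schwartz class whose
Fourier transform is supported in $[-1,1]$, and let $\eta_T(x):=T\eta(Tx)$. The
total variation of $u$ is at most $C$, so
\[
\int|u-u*\eta_T|\le C\int|y|\eta_T(y)\,dy\le\frac CT.
\]
The Fourier transform of $u$ has modulus $|\widehat\nu_n(\xi)-g_n(\xi)|/|\xi|$,
so Fourier inversion gives $\sup|u*\eta_T|\le J/(2\pi)$. The exponential moment
bound in Proposition \ref{T:short} gives $|u(x)|\le Ce^{-|x|}$. As $T\ge1$, it
follows that $|u*\eta_T(x)|\le C(1+|x|)^{-7}$. Splitting the integral at
$|x|=n^{1/4}$, we find
\[
\int|u*\eta_T|\le Cn^{1/4}n^{-9/5}+Cn^{-6/4}\le Cn^{-3/2}.
\]
Thus $\|u\|_*\le C_An^{-3/2}$ on $\cE_{n,A}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:expansion}(b)]
Put $V:=\kappa_4+38N+76(\kappa_2-N)$. By Lemma \ref{T:low},
$\|V\|_{L^p}\le C_p\sqrt n$, and
\begin{equation}\label{E:k3k4}
\frac{k_3}6=-\frac{D_n}{27ns_n^3},\qquad
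k_4+\frac{38}N=\frac{V+38N\Delta_n^2}{N^2s_n^4}.
\end{equation}
Note that $38/(24N)=19/(108n)$. On $\cE_{n,A}$, the proof of part (a) and
\eqref{E:k3k4} therefore give
\[
\|R_n\|_*\le\frac{C_A}{n^{3/2}}
+C\left(\frac{|D_n\Delta_n|}n+\frac{|V|}{n^2}+\frac{\Delta_n^2}n\right).
\]
Take $A=3p$. By Lemma \ref{T:low} and the Cauchy--Schwarz inequality, the
right-hand side has $L^p$ norm at most $C_pn^{-3/2}$. Since $\nu_n$ has mean $0$
and variance $1$, we always have $\|R_n\|_*\le C(1+|D_n|)$. The complement of
$\cE_{n,A}$ thus contributes at most
$C_p\P[\cE_{n,A}^c]^{1/(2p)}\le C_pn^{-3/2}$. This proves the upper bound.

For the lower bound, take $f(x)=e^{-x^2/2}=\int e^{i\xi x}\varphi(\xi)\,d\xi$.
Integration by parts gives $|\int f\,dR_n|\le2\sup|R_n|$. On $\cE_n$, Proposition
\ref{T:short} and the decay of $\varphi$ show that
\[
\int f\,d(F_{\nu_n}-G_n)=\int(\widehat\nu_n-g_n)\varphi\,d\xi=O(n^{-9/5}).
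\]
The terms involving $\varphi_2$ contribute nothing, by parity. So on $\cE_n$,
\[
\int f\,dR_n=c_1\left(k_4+\frac{38}N\right)+O(n^{-9/5}),\qquad
c_1:=\frac1{24}\int\xi^4e^{-\xi^2/2}\varphi(\xi)\,d\xi>0.
\]
We have $\E N\Delta_n^2=2$ and $\E[|V|;\cE_n^c]\le C$, so by \eqref{E:k3k4} it
suffices to show that $\E|V|\ge c\sqrt n$. For each coupling $Z_\alpha$, the
coefficient of $Z_\alpha^4$ in the quartic polynomial $V$ is $1-3=-2$. Gaussian
integration by parts gives
\[
\E\big[V\,(Z_\alpha^4-6Z_\alpha^2+3)\big]=\E\,\partial_\alpha^4V=-48.
\]
These $N$ Hermite polynomials are orthogonal and have second moment $24$, so
$\E V^2\ge96N$ by Bessel's inequality. By H\"older's inequality,
$\E|V|\ge\|V\|_{L^2}^3/\|V\|_{L^4}^2\ge c\sqrt n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:expansion}(c)]
For $s>0$ and $\Delta=s^2-1$, we have $\|u(\cdot/s)\|_*\le(1+s)\|u\|_*$ for every
$u$, and
\begin{gather*}
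\left\|\Phi(\cdot/s)-\Phi+\frac\Delta2\varphi_1+\frac{\Delta^2}8\varphi_3
\right\|_*\le C|\Delta|^3,\\
\|\varphi_j(\cdot/s)-\varphi_j\|_*\le C|\Delta|\qquad(j=2,3).
\end{gather*}
For $|\Delta|\le1/2$ these follow from Taylor's theorem in the variable $v=s^2$,
because $\Phi(x/\sqrt v)$ solves the heat equation
$\partial_v=\frac12\partial_x^2$, while $\Phi''=-\varphi_1$ and
$\Phi''''=-\varphi_3$. For $|\Delta|>1/2$ they follow from the triangle
inequality and the bound $\|\Phi(\cdot/s)-\Phi\|_*\le1+|s-1|$.

Now insert the expansion of part (b) into $F_{\mu_n}=F_{\nu_n}(\cdot/s_n)$. We
get
\[
\|R_n'\|_*\le C|\Delta_n|^3+\frac{C(1+|D_n|)|\Delta_n|}n+(1+s_n)\|R_n\|_*.
\]
This has $L^p$ norm at most $C_pn^{-3/2}$, by part (b), Lemma \ref{T:low} and the
Cauchy--Schwarz inequality. For the density of states, take expectations and use
$\E\Delta_n=\E D_n=0$, $\E\Delta_n^2=2/(9n)$ and
$\frac{19}{108}-\frac1{36}=\frac4{27}$.
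\end{proof}

It remains to identify the constants \eqref{E:constants}.

\begin{lemma}\label{T:constants}
In each of the three cases, $\|\varphi_1\|_d=a_d$.
\end{lemma}

\begin{proof}
Only $d_{BL}$ needs an argument. Replacing $f$ by its even part, we must maximize
$2\int_0^\infty f'\varphi_1$ over even $f$ with $|f|_L\le b$ and
$\|f\|_\infty\le1-b$, where $0<b<1$. The nonempty sets
$I_y=\{x>0:\varphi_1(x)>y\}$, $y>0$, are nested intervals, and every positive
length occurs among them. We have
\[
\int_0^\infty f'\varphi_1=\int_0^\infty\Big(\int_{I_y}f'\Big)dy
\le\int_0^\infty\min\{b|I_y|,\,2(1-b)\}\,dy.
\]
Equality holds if, on the positive axis, $f'$ equals $b$ on the interval
$I_y=(u,v)$ of length $2(1-b)/b$ and vanishes elsewhere. In that case
$b=2/(2+v-u)$, and the quantity being maximized is $2b(\varphi(u)-\varphi(v))$.
Conversely, every pair $0\le u<v$ defines an admissible function in the same way.
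\end{proof}

\begin{proof}[Proof of Theorem \ref{T:rates}]
By Theorem \ref{T:expansion}(c) and Lemmas \ref{T:low} and \ref{T:constants},
\begin{equation}\label{E:distance}
d(\mu_n,\gamma)=\frac{a_d}2|\Delta_n|+\epsilon_n,\qquad
\|\epsilon_n\|_{L^p}\le\frac{C_p}n.
\end{equation}
With $\beta=N/2$, the variable $\beta s_n^2$ has the gamma distribution of shape
$\beta$, whose mean absolute deviation is $2\beta^\beta e^{-\beta}/\Gamma(\beta)$.
Stirling's formula gives $\E|\Delta_n|=2/\sqrt{\pi N}+O(N^{-3/2})$, and part (a)
follows.

By the central limit theorem, $\sqrt{N/2}\,\Delta_n$ converges in distribution to
$\zeta$. This gives the limit law in part (b). The tail bound is obtained as in
\cite{BM}. If $\mu_n$ and $\mu_n'$ correspond to couplings $Z$ and $Z'$, then the
Hoffman--Wielandt inequality yields
\[
d_{BL}(\mu_n,\mu_n')\le W_1(\mu_n,\mu_n')\le\|H_n-H_n'\|_\tau
=\frac{|Z-Z'|}{\sqrt N}.
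\]
An $N^{-1/2}$-Lipschitz function of a standard Gaussian vector exceeds its mean
by $t$ with probability at most $e^{-Nt^2/2}$ (see \cite{Led}). Now apply part
(a).

For part (c), the case $p=8$ of \eqref{E:distance} and the Borel--Cantelli lemma
show that almost surely $|\epsilon_n|\le n^{-3/4}$ for large $n$. Cram\'er's
moderate deviation theorem \cite[Section XVI.7]{Fel}, applied to the sum of the
variables $Z_\alpha^2-1$, gives for each fixed $x>0$
\begin{equation}\label{E:moderate}
\P\left[\frac{|\Delta_n|}2>x\sqrt{\frac{\log n}n}\right]=n^{-9x^2+o(1)}.
\end{equation}
These probabilities are summable if $x>1/3$ and are not summable if $x<1/3$. The
two Borel--Cantelli lemmas finish the proof.
\end{proof}

\section{The spherical model}\label{S:sphere}

The spherical Hamiltonian of \cite{BM} is
$\sum_{j}\sum_{a,b}x_{a,b,j}\sigma_j^{(a)}\sigma_{j+1}^{(b)}$, with $x$ uniform
on the unit sphere of $\R^N$. It has the same law as $H_n/s_n$, so we keep the
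notation $\nu_n$ for its spectral measure. The variance is now exactly $1$, and
the leading term of Theorem \ref{T:rates} disappears. Keating, Linden and Wells
\cite{KLW} numerically observed a rate of order $1/n$ for a free-fermion chain
normalized in the same way. The next theorem establishes that rate for the
interacting chain.

\begin{thm}\label{T:sphere}
The spectral measure $\nu_n$ of the spherical model satisfies the following.
\begin{enumerate}[label=(\alph*)]
\item In distribution, and with convergence of all moments,
\[
n\,d(\nu_n,\gamma)\longrightarrow
\left\|\frac{\sqrt6}{27}\,\zeta\varphi_2+\frac{19}{108}\varphi_3\right\|_d.
\]
\item For any joint distribution of the coupling vectors, almost surely
\[
\frac cn\le d(\nu_n,\gamma)\le\frac{C\sqrt{\log n}}n
\qquad\text{for all large }n.
\]
\end{enumerate}
\end{thm}

\begin{proof}
Put $\Lambda(y):=\|\frac y{27}\varphi_2+\frac{19}{108}\varphi_3\|_d$, a Lipschitz
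function of $y$. By Theorem \ref{T:expansion}(b),
\begin{equation}\label{E:sphere}
\|n\,d(\nu_n,\gamma)-\Lambda(D_n)\|_{L^p}\le C_pn^{-1/2}.
\end{equation}
The variables $\det Z_j$ are independent, identically distributed and symmetric,
with variance $3!=6$. So $D_n$ converges in distribution to $\sqrt6\,\zeta$. It
is also bounded in every $L^p$, and part (a) follows.

The norm $\|\cdot\|_d$ is invariant under reflection, $\varphi_2$ is even, and
$\varphi_3$ is odd. Hence the convex function $\Lambda$ is even, and
$\Lambda(y)\ge\Lambda(0)>0$. Since $\det Z_1$ has all moments,
$\P[\max_j|\det Z_j|>n^{1/4}]\le Cn^{-2}$. Bernstein's inequality, applied to the
variables $\det Z_j$ truncated symmetrically at $n^{1/4}$, then gives
$\P[|D_n|>C\sqrt{\log n}]\le Cn^{-2}$. Together with the case $p=4$ of
\eqref{E:sphere}, this shows that the inequalities in part (b) fail with
probability $O(n^{-2})$. That probability depends only on the law of $\nu_n$, so
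the Borel--Cantelli lemma applies to any joint distribution.
\end{proof}

\section{Concluding remarks}\label{S:remarks}

\begin{enumerate}[label=\arabic*.,leftmargin=.25in]
\item Theorem \ref{T:expansion}(a) contains a local law. Almost surely, for all
large $n$ and simultaneously for all intervals $I$,
\[
|\mu_n(I)-\gamma(I)|\le C\left(|I|\sqrt{\frac{\log n}n}+\frac1{n^{3/2}}\right).
\]
Indeed, with $A=2$ the Borel--Cantelli lemma shows that eventually $\cE_n$ holds
and $\mu_n(I)$ is within $Cn^{-3/2}$ of $\int_Is_n^{-1}G_n'(x/s_n)\,dx$. The
integrand differs from $\varphi$ by at most $C(|\Delta_n|+|k_3|+|k_4|)$, which is
controlled by \eqref{E:moderate} and Proposition \ref{T:short}. Thus
$\mu_n(I_n)/\gamma(I_n)\to1$ almost surely for intervals $I_n$ in a fixed compact
set with $n^{3/2}|I_n|\to\infty$. For the unnormalized Hamiltonian $K$, this
counts the eigenvalues in energy windows of any width much larger than $1/n$. A
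Berry--Esseen bound requires the width to tend to infinity.

\item The order of the remainder in Theorem \ref{T:expansion}(b) cannot be
improved, because $k_4$ fluctuates at that order. We do not know whether the
error in part (a), where the exact cumulants are used, can be reduced. Our proof
stops at times proportional to $n$, when the light cone of a single site covers
the ring. In particular, it says nothing about the exponentially small scale of
individual eigenvalue spacings.

\item We have treated only Gaussian and spherical couplings on the ring. The
long-time estimate uses rotation invariance in \eqref{E:scaling}, and uses the
geometry through the number of disjoint light cones available in Lemma
\ref{T:decouple}. Extending it to the other coupling distributions of \cite{KLW},
or to the graphs of unbounded degree in \cite{ES}, would require further
arguments.
\end{enumerate}

\end{document}
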